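\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=1in, bottom=1in, left=1.4in, right=1.4in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\hM}{\widehat{MU}{}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\tp}{\mathrm{top}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
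\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Totaro's cobordism conjecture\\ for finite linear groups of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Totaro conjectured that the Chow ring of a classifying space $BG$ is $MU^*BG\otimes_{MU^*}\Z$ whenever $MU^*BG$ is concentrated in even degrees. We prove both the evenness and the isomorphism, at a prime $p$, for every finite group whose Sylow $p$-subgroup has a faithful representation $\bigoplus V_i$ with $\sum(\dim V_i-1)\le p+2$. This settles the conjecture for all finite subgroups of $GL(7,\C)$. The range contains a group with nonzero unramified Brauer group. For that group the conjecture is true over $\C$, but its analog over a function field is false. The conjecture for arbitrary groups over $\C$ is not decided here.
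\end{abstract}

Let $G$ be a complex linear algebraic group. The cycle map from the Chow ring of $BG$ to integral cohomology factors through a ring homomorphism
$$cl\colon CH^*BG\rightarrow MU^*BG\otimes_{MU^*}\Z,$$
where $MU$ is complex cobordism and the tensor product is completed (\cite{Totaro97}, \cite{Totaro99}). Totaro conjectured that $cl$ is an isomorphism at a prime $p$ if the cobordism of $BG$ is concentrated in even degrees at $p$ \cite[Section 5]{Totaro99}. For such groups, topology would then determine all algebraic cycles on $BG$ and all rational equivalences between them.

The evidence comes from calculations. Totaro checked the conjecture for abelian groups, symmetric groups, and several families of classical groups \cite{Totaro99}. Later calculations cover $G_2$ and $Spin(7)$ (\cite{Yagita05}, \cite{Guillot07}) and $PGL(p)$ (\cite{Vistoli07}, \cite{KY08}). For finite groups, the closest work to this paper is Totaro's study of $p$-groups with a faithful representation of small degree, including the groups of order at most $32$ \cite{Totaro14}.

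A new difficulty appears at order $64$. From that order on, the quotient of a faithful representation by $G$ can have nonzero unramified Brauer group. When it does, $BG$ is not mixed Tate, and its Chow ring grows under some extension of the base field \cite{Totaro16}. So $CH^*BG$ cannot be found by cutting a representation into linear pieces, or by any other method that works uniformly over all fields containing $\C$. I know of no such group for which the conjecture had been verified.

In this paper we prove the conjecture in a range that includes groups of this kind. For a finite group $P$, let $e(P)$ be the least value of $\sum_i(\dim V_i-1)$ over all collections of nonzero complex representations $V_i$ whose direct sum is faithful.

\begin{thm*}[see Theorem \ref{thm:main}]
Let $G$ be a finite group with Sylow $p$-subgroup $P$, and suppose that $e(P)\le p+2$. Then the $p$-completed cobordism of $BG$ is concentrated in even degrees, and $cl$ is an isomorphism at $p$.
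\end{thm*}

The proof also identifies the algebraic cobordism of $BG$ with its complex cobordism at $p$. Running over all primes gives the following.

\begin{cor*}[see Corollary \ref{cor:gl7}]
For every finite subgroup $G$ of $GL(7,\C)$, the ring $MU^*BG$ is concentrated in even degrees, $cl$ is an isomorphism, and $CH^*BG$ is a finitely generated ring.
\end{cor*}

Does even cobordism force the Chow ring to be independent of the base field, as it is in the classical examples? The theorem shows that it does not.

\begin{thm*}[see Theorem \ref{thm:example}]
There is a group $\Gamma$ of order $256$ with the following properties.
\begin{enumerate}[a)]
\item $MU^*B\Gamma$ is concentrated in even degrees, and $cl$ is an isomorphism.
\item For some finitely generated field $F$ over $\C$, the graded groups $CH^*B\Gamma_F$ and $MU^*B\Gamma\otimes_{MU^*}\Z$ are not isomorphic.
\end{enumerate}
\end{thm*}

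These results fall short of the full conjecture, which I can neither prove nor disprove. Remark \ref{rem:limit} explains where the argument stops.

We do not compute either side of $cl$. Instead we replace $BP$ by a projective orbifold of dimension $e(P)$, and replace that orbifold by smooth projective varieties using Bergh's destackification theorem \cite{Bergh17}. Bergh, Lunts, and Schn\"urer used destackification in a similar way for derived categories \cite{BLS16}. The varieties we obtain have a K\"unneth decomposition of the diagonal in $K$-theory. Gorchinskiy showed that a threefold with such a decomposition has an integral motive of Lefschetz type \cite{Gorchinskiy17}. In dimension $p+2$ the Brauer group can be nonzero, but we show that it contributes exactly the same torsion to algebraic cycles as to topology.

Section \ref{sec:notation} fixes notation. Section \ref{sec:stacks} describes operations on stacks that preserve the conclusion of the conjecture. Section \ref{sec:varieties} treats varieties and Section \ref{sec:orbifolds} treats orbifolds. The main theorem is proved in Section \ref{sec:main}, and the group $\Gamma$ is constructed in Section \ref{sec:example}.

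\section{Notation}\label{sec:notation}

We work over $\C$ and fix a prime $p$. A \emph{stack} means a quotient $\cX=[X/H]$, where $X$ is a smooth quasi-projective scheme with a linearized action of a linear algebraic group $H$. An \emph{orbifold} is a smooth separated Deligne--Mumford stack with trivial generic stabilizers and projective coarse space. Orbifolds are stacks in the above sense, by the frame bundle construction \cite[Theorem 2.18]{EHKV01}.

Let $\Omega^*$ denote algebraic cobordism \cite{LM07}. There is a map of oriented theories $\Omega^*\to MU^{2*}$, the coefficient rings are identified, and $\Omega^*\otimes_{MU^*}\Z=CH^*$.

Given $\cX=[X/H]$, choose the usual increasing sequence of approximations $X_n=(X\times U_n)/H$. Here $U_n$ is open in a representation, $H$ acts freely on it, and the codimension of its complement tends to infinity. Define pro-abelian groups
$$\hO^i(\cX)=\{\Omega^i(X_n)/p^n\}_n,\qquad \hM^i(\cX)=\{MU^i(X_n)/p^n\}_n.$$
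These are functorial in $\cX$ and independent of the choices. Indeed, Jouanolou's device reduces us to considering maps from smooth affine varieties to $\cX$. Such a map lifts to some $X_n$, and two lifts become $\mathbb{A}^1$-homotopic in a later $X_m$.

The groups $MU^i(X_n)/p^n$ are finite, so we may identify $\hM^i(\cX)$ with its profinite limit $\varprojlim MU^i(X_n)\otimes\Z_p$. This is the $p$-completed cobordism of the Borel construction. Gysin sequences for $\hM^*$ are exact by compactness. For $\hO^*$ we use homotopy invariance, the projective bundle formula, and the right exact localization sequence, all of which hold at each level.

We say that $\cX$ \emph{satisfies} (T) if $\hM^i(\cX)=0$ for odd $i$ and $\hO^i(\cX)\to\hM^{2i}(\cX)$ is an isomorphism of pro-groups for all $i\in\Z$.

The target of $cl$ is $\varprojlim\,(MU^*(X_n)\otimes_{MU^*}\Z)$ for $\cX=BG$. If $G$ is finite, both sides of $cl$ are $\Z$ in degree zero and are killed by $|G|$ in the other degrees, by transfer. We say that $cl$ is an isomorphism \emph{at $p$} if it is one on $p$-primary parts.

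\section{Cobordism of quotient stacks}\label{sec:stacks}

We first check that (T) implies the statement we want.

\begin{lem}\label{lem:chow}
If $G$ is finite and $BG$ satisfies \textup{(T)}, then $cl$ is an isomorphism at $p$, and the $p$-primary part of $CH^iBG$ is finite for each $i>0$.
\end{lem}

\begin{proof}
Let $x_j\in MU^{-2j}$ be polynomial generators of $MU^*$. Then $CH^i(X_n)/p^n$ is the cokernel of
$$\prod_{j\ge1}\Omega^{i+j}(X_n)/p^n\rightarrow\Omega^i(X_n)/p^n,\qquad (y_j)\mapsto\sum x_jy_j.$$
At each level, only finitely many factors are nonzero. So the sources form the product of the $\hO^{i+j}(BG)$ in the category of pro-groups. The same holds for $MU$, and (T) identifies the two cokernels. This proves the first claim.

For $i>0$, the first cokernel is isomorphic to the constant pro-group given by the $p$-primary part of $CH^iBG$. The second is a system of finite groups. A constant pro-group isomorphic to such a system is a retract of one of its terms, hence finite.
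\end{proof}

\begin{lem}\label{lem:retract}
Let $f\colon\cY\to\cX$ be a blow-up along a smooth substack of positive codimension, or a finite \'etale cover of degree prime to $p$. If $\cY$ satisfies \textup{(T)}, so does $\cX$.
\end{lem}

\begin{proof}
In both theories $f_*f^*$ is multiplication by $f_*1$. On each approximation, $f_*1$ is the degree of $f$ plus a nilpotent element, so it is a unit modulo $p^n$. Thus the odd cobordism and the comparison map for $\cX$ are retracts of those for $\cY$.
\end{proof}

\begin{lem}\label{lem:two-of-three}
Let $\cZ\subset\cW$ be a smooth closed substack that satisfies \textup{(T)}. Suppose that the Euler class of its normal bundle is not a zero divisor in $\hM^*(\cZ)$. Then $\cW$ satisfies \textup{(T)} if and only if $\cW-\cZ$ does.
\end{lem}

\begin{proof}
Let $c$ be the codimension. By the self-intersection formula, pushforward from $\cZ$ is injective on $\hM^*$. So we have exact sequences
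$$0\to\hM^{i-2c}(\cZ)\to\hM^i(\cW)\to\hM^i(\cW-\cZ)\to0.$$
In particular, $\cW$ and $\cW-\cZ$ have the same odd cobordism. The localization sequence for $\hO^*$ maps to this one, by an isomorphism on the left-hand term. It is therefore short exact as well, and the five lemma applies.
\end{proof}

Let $M$ be the tautological line bundle on $BG_m$, and put $t=c_1(M)$. The next lemma supplies Euler classes that are not zero divisors, even when cobordism has torsion.

\begin{lem}\label{lem:landweber}
For a line bundle $L$ on a stack $\cX$ and an integer $m\ne0$, the class $c_1(L\otimes M^m)$ is not a zero divisor in $\hM^*(\cX\times BG_m)$.
\end{lem}

\begin{proof}
Let $B$ be a finite complex. By Landweber's filtration theorem \cite{Landweber73}, $MU^*(B)\otimes\Z_p$ has a finite filtration whose quotients are shifts of $MU^*\otimes\Z_p$ or of $MU^*/(p,v_1,\ldots,v_{h-1})$, with $1\le h<\infty$. These rings are domains over which the $m$-series $[m](t)$ of the formal group law is nonzero. Hence $[m](t)$ acts injectively on $(MU^*(B)\otimes\Z_p)[[t]]$.

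Now let $y\in\hM^*(\cX)[[t]]$ be nonzero. It is nonzero on some $X_n$, which we replace by a finite complex. Let $B$ be the smallest skeleton on which $y$ is nonzero. Then $y|_B$ comes from the top cells of $B$, so it is killed by $c_1(L)$. Since $c_1(L\otimes M^m)\equiv[m](t)$ modulo $c_1(L)$, the product $c_1(L\otimes M^m)y$ restricts to $[m](t)\,y|_B\ne0$.
\end{proof}

\begin{lem}\label{lem:roots}
\begin{enumerate}[a)]
\item If $\cX$ satisfies \textup{(T)}, so do $\cX\times BG_m$ and the gerbe of $m$th roots of any line bundle on $\cX$.
\item Let $\cD\subset\cX$ be a smooth divisor that satisfies \textup{(T)}. Then $\cX$ satisfies \textup{(T)} if and only if its $m$th root stack along $\cD$ does.
\item Let $\chi$ be a character of $H$ that is nontrivial on some central subgroup $G_m\subset H$. If $BH$ satisfies \textup{(T)}, so does $B\ker(\chi)$.
\end{enumerate}
\end{lem}

\begin{proof}
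(a) By the projective bundle formula, $\hO^i(\cX\times BG_m)$ is the product of the pro-groups $\hO^{i-j}(\cX)$ for $j\ge0$, and likewise for $\hM$. This gives the first claim. The gerbe of $m$th roots of $L$ is the complement of the zero section in $L\otimes M^{-m}$ over $\cX\times BG_m$. So the second claim follows from Lemmas \ref{lem:two-of-three} and \ref{lem:landweber}.

(b) Let $f$ be the canonical section of $L=\cO(\cD)$. Inside the vector bundle $M\oplus(L\otimes M^{-m})$ over $\cX\times BG_m$, consider
$$\cW=\{(s,\lambda)\mid\lambda s^m=f\}.$$
This is smooth because $\cD$ is smooth. The open substack $\{s\ne0\}$ is $\cX$, and the open substack $\{\lambda\ne0\}$ is the root stack. Each of $\{s=0\}$ and $\{\lambda=0\}$ is a line bundle over $\cD\times BG_m$, so each satisfies (T) by (a). Their normal bundles in $\cW$ are $M$ and $L\otimes M^{-m}$. By Lemmas \ref{lem:two-of-three} and \ref{lem:landweber}, property (T) for either open substack is equivalent to (T) for $\cW$.

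(c) We use an argument of Duflot \cite{Duflot81}. Pullback along the multiplication map $BH\times BG_m\to BH$ is injective, since this map has a section. It sends $c_1(\chi)$ to $c_1(\chi\otimes M^m)$ with $m\ne0$. By Lemma \ref{lem:landweber}, $c_1(\chi)$ is not a zero divisor. Now apply Lemma \ref{lem:two-of-three} to the zero section of the line bundle $\chi$, whose complement is $B\ker(\chi)$.
\end{proof}

\begin{lem}\label{lem:sphere}
Let $V^0$ be the complement of the zero section in a vector bundle $V$ of positive rank over $\cX$. If $V^0$ satisfies \textup{(T)}, so does $\cX$.
\end{lem}

\begin{proof}
Let $u$ be the Euler class of $V$. It is nilpotent on each $X_n$. The Gysin sequence shows that every odd class in $\hM^*(\cX)$ is divisible by $u$. Such a class is then divisible by all powers of $u$, and so it is zero. The Gysin sequence also shows that $u$ is not a zero divisor in $\hM^*(\cX)$, and that $\hM^*(\cX)/u=\hM^*(V^0)$. By localization, $\hO^*(\cX)/u=\hO^*(V^0)$.

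Consider the exact sequences
$$\hO^*(\cX)/u\xrightarrow{u^k}\hO^*(\cX)/u^{k+1}\to\hO^*(\cX)/u^k\to0.$$
Their analogs for $\hM^*$ are short exact. By induction, the comparison map is an isomorphism modulo $u^k$ for all $k$. Since $u$ is nilpotent at each level, both pro-groups are the inverse limits of their quotients by the $u^k$.
\end{proof}

\section{Varieties of dimension at most \texorpdfstring{$p+2$}{p+2}}\label{sec:varieties}

Write $G_0$ for the Grothendieck group of coherent sheaves. We say that a stack $\cS$ \emph{satisfies} (K) if
$$G_0(\cS)\otimes G_0(Z)\to G_0(\cS\times Z)$$
is surjective for every variety $Z$.

\begin{lem}\label{lem:K}
\begin{enumerate}[a)]
\item $BH$ satisfies \textup{(K)} for every reductive group $H$, connected or not.
\item Property \textup{(K)} passes to open substacks, vector bundles, projective bundles, products with $BG_m$, and gerbes of roots of line bundles.
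\item If a closed substack and its complement satisfy \textup{(K)}, so does the whole stack.
\item Property \textup{(K)} passes from an orbifold or a smooth closed substack of one to its coarse space, and from a $\mu_m$-gerbe to its base.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) and the case of $BG_m$ in (b) follow by decomposing sheaves into isotypic parts. The rest of (b) and (c) follow from localization, homotopy invariance, and the projective bundle formula \cite{Thomason87}, using the description of root gerbes in Lemma \ref{lem:roots}(a). For a map $f$ as in (d), $f_*$ is exact and $f_*f^*$ is the identity on coherent sheaves, also after taking the product with $Z$. So $f_*$ is surjective on $G_0$, and it commutes with external products.
\end{proof}

\begin{prop}\label{prop:variety}
A smooth projective variety $Y$ of dimension $d\le p+2$ that satisfies \textup{(K)} also satisfies \textup{(T)}.
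\end{prop}

\begin{proof}
We may assume that $Y$ is connected and $d>0$. Write $[\cO_\Delta]=\sum a_j\times b_j$ in $K_0(Y\times Y)$. The action of this correspondence gives
$$x=\sum\chi(xa_j)\,b_j$$
for every class $x$ in $K_0(Y)$ or in the topological $K$-theory $K^*(Y)$, where $\chi$ is pushforward to a point. Hence $K^1(Y)=0$, and $K_0(Y)\to K^0(Y)$ is an isomorphism of finitely generated free abelian groups. In particular, the cycle map $CH^*(Y)\otimes\Q\to H^*(Y,\Q)$ is an isomorphism.

If $L$ is an algebraic or topological line bundle of finite order, then $[L]-1$ is torsion, hence zero, and taking determinants shows that $L$ is trivial. So $\Pic(Y)$ and $H^2(Y,\Z)$ are torsion-free, and $H^1(Y,\Z)=H^{2d-1}(Y,\Z)=0$. The Albanese variety is trivial, so $CH^d(Y)=\Z$ by Roitman's theorem \cite{Roitman80}.

For the rest of the proof, all groups are localized at $p$, and $H^i$ means $H^i(Y,\Z_{(p)})$.

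\smallskip
\emph{Step 1: topology.} Consider the Atiyah--Hirzebruch spectral sequences for $K^*(Y)$ and $MU^*(Y)$. Their nonzero differentials have length at least $2p-1$ and have torsion image. They vanish on $H^0$ and on $H^2$, whose classes are pulled back from $\C\PP^\infty$. So a nonzero differential starts in degree at least $3$ and ends in degree at most $2d-2\le2p+2$. The only possibility is
$$d_{2p-1}\colon H^3\to H^{2p+2},\qquad d=p+2.$$
Up to a unit, this is $\beta P^1$ in $K$-theory and $\beta P^1\otimes v_1$ in cobordism. Here $\beta$ is the integral Bockstein, and $P^1$ means $Sq^2$ when $p=2$.

Since $K^1(Y)=0$, we conclude that $H^i=0$ for odd $i\ne3$, that $\beta P^1$ is injective on $H^3$, and that $H^3=0$ unless $d=p+2$. In particular $pH^3=0$. As $v_1$ is not a zero divisor in $MU^*/p$, the differential in cobordism is injective on $H^3\otimes MU^*$. Thus $MU^*(Y)$ is concentrated in even degrees.

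The torsion of $H^4$ is dual to that of $H^{2d-3}$. This group is zero: either $2d-3\ne3$, or $d=3<p+2$. So $H^4$ is torsion-free.

\smallskip
\emph{Step 2: codimension two.} The Merkurjev--Suslin theorem gives exact sequences
$$0\to H^1(Y,\cK_2)/p^n\to N^1H^3(Y,\Z/p^n)\to CH^2(Y)[p^n]\to0,$$
where $N^1$ denotes the classes vanishing on a nonempty open set (\cite{MS82}, \cite{CSS83}). By Step 1, $H^3(Y,\Q_p/\Z_p)=0$, so $CH^2(Y)$ is torsion-free. Therefore $CH^i(Y)\to H^{2i}$ is injective for $i\le2$. Step 1 also gives $H^3(Y,\Z/p)=H^3$, so
\begin{equation}\label{eq:bound}
|H^1(Y,\cK_2)/p|\le|H^3|.
\end{equation}

The same theorem identifies the motivic cohomology group $H^2(Y,\Z/p(2))$ with $H^2(Y,\Z/p)$. Every element of $H^3$ is a Bockstein, since $pH^3=0$. It follows that
\begin{equation}\label{eq:weight-two}
H^3(Y,\Z(2))\to H^3\quad\text{is surjective.}
\end{equation}
Voevodsky's operation $\beta P^1$ sends $H^3(Y,\Z(2))$ to $H^{2p+2}(Y,\Z(p+1))=CH^{p+1}(Y)$, compatibly with the topological operation \cite{Voevodsky03}. So all classes in $\beta P^1H^3$ are algebraic.

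\smallskip
\emph{Step 3: filtrations on $K$-theory.} Let $F^i_{\alg}\subseteq K_0(Y)$ be the filtration by codimension of support. Let $F^i_{\tp}\supseteq F^i_{\alg}$ consist of the classes vanishing on the $(2i-1)$-skeleton. We claim that the two filtrations agree.

By Step 1, $\gr^i_{\tp}=H^{2i}$, except that $\gr^{p+1}_{\tp}=H^{2p+2}/\beta P^1H^3$. The group $CH^i(Y)$ surjects onto $\gr^i_{\alg}$. So Step 2 shows that $\gr^i_{\alg}\to\gr^i_{\tp}$ is injective for $i\le2$, and the filtrations agree for $i\le3$. They also agree for $i\ge d$, since $F^d_{\tp}$ is generated by the class of a point.

Suppose $3<i<d$. Choose a primitive root $\ell$ modulo $p$. The Adams operation $\psi^\ell$ preserves both filtrations and acts on their $j$th quotients by $\ell^j$. Decompose $K_0(Y)\otimes\Z_p$ according to the eigenvalues of $\psi^\ell$ modulo $p$. On a given summand, both filtrations can jump only at indices in one congruence class modulo $p-1$. The interval $[3,d-1]$ contains at most $p-1$ integers, so it contains at most one such index. Thus on this summand either $F^i=F^3$ for both filtrations, or $F^i=F^d$ for both. This proves the claim.

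\smallskip
\emph{Step 4: Chow groups.} We show that $CH^i(Y)\to H^{2i}$ is an isomorphism for all $i$. The kernel of $CH^i(Y)\to\gr^i_{\alg}$ is killed by $(i-1)!$ \cite[Example 15.3.6]{Fulton98}. With Step 3, this handles $i\le p$, and we already know the case $i=d$.

It remains to treat $i=p+1$ when $d=p+2$. By Step 3 there is an exact sequence
$$0\to N\to CH^{p+1}(Y)\to H^{2p+2}/\beta P^1H^3\to0,$$
where $N$ is the kernel of the map to $\gr^{p+1}_{\alg}$, and $pN=0$. By Step 2, the cycle map sends $N$ onto $\beta P^1H^3\cong H^3$. So it is enough to show that $|N|\le|H^3|$.

The group $N$ is built from the images of the differentials $d_r$, $r\ge2$, in the Brown--Gersten--Quillen spectral sequence. The source of $d_r$ is a subquotient of $H^{p+1-r}(Y,\cK_{p+2-r})$. At $p$, such a differential vanishes unless $p-1$ divides $r-1$ \cite{Merkurjev10}. Also $H^0(Y,\cK_1)=\C^*$ consists of permanent cycles. Only $r=p$ remains, so $N$ is a quotient of $H^1(Y,\cK_2)/p$. Now apply \eqref{eq:bound}.

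\smallskip
\emph{Step 5: cobordism.} We have $\Omega^*(Y)=MGL^{2*,*}(Y)$ \cite{Levine09}. The Hopkins--Morel spectral sequence computes $MGL^{*,*}(Y)$ from the groups $H^a(Y,\Z(b))\otimes MU^*$ \cite{Hoyois15}. Betti realization maps it to the Atiyah--Hirzebruch spectral sequence for $MU^*(Y)$ \cite{Levine15}.

The terms contributing to $\Omega^*(Y)$ are those with $a=2b$. They support no differentials, and they receive differentials from the terms with $a=2b-1$. By Step 4, they initially map isomorphically to the even terms of the topological spectral sequence. As long as this isomorphism holds, a motivic differential into these terms is determined by its realization. So the motivic differentials vanish before the page of $d_{2p-1}$. On that page the motivic and topological images agree, by \eqref{eq:weight-two}. All later differentials vanish on both sides. Thus the $E_\infty$ terms agree, and $\Omega^*(Y)\to MU^{2*}(Y)$ is an isomorphism at $p$. Reducing modulo $p^n$ gives (T).
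\end{proof}

\section{Orbifolds}\label{sec:orbifolds}

A \emph{pair} $(\cX,E)$ is an orbifold with an ordered list $E=(E^1,\ldots,E^r)$ of smooth divisors meeting transversally. Its \emph{strata} are the connected components of the loci on which the order of the stabilizer and the set of divisors through a point are constant. They are smooth and locally closed. Along a stratum, the stabilizer, its action on the tangent space, and its characters on the normal lines of the $E^i$ are constant up to isomorphism.

The inertia of a stratum $\cS$ is a finite \'etale group over $\cS$, with fiber $H$, say. It has a monodromy homomorphism $\pi_1(\cS)\to\Aut(H)$. We call a finite \'etale cover of $\cS$ \emph{inertial} if its monodromy factors through the image of this homomorphism. A pair is \emph{admissible} if every inertial cover of every stratum satisfies (K).

A \emph{modification} of a pair is one of two operations. The first is to blow up a smooth closed union of strata that has normal crossings with $E$, replacing $E$ by its strict transforms and the exceptional divisor. The second is to take a root stack along some $E^i$.

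\begin{lem}\label{lem:admissible}
Let $(\cX,E)$ be an admissible pair.
\begin{enumerate}[a)]
\item Every modification of $(\cX,E)$ is admissible.
\item Every connected component $\cD$ of a divisor $E^i$ is a gerbe of roots of a line bundle over an orbifold $\cD'$. With the divisors induced by the other $E^j$, the orbifold $\cD'$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Consider a blow-up, and let $N$ be the normal bundle of the center. The strata outside the center are unchanged. Over a stratum $\cS$ in the center, divide $\PP(N|_{\cS})$ into connected pieces $\cT$ according to the order of the stabilizer and the set of divisors through a point. Each new stratum in the exceptional divisor is filtered by such pieces, and its inertial covers restrict to inertial covers of the pieces. By Lemma \ref{lem:K}(c), it suffices to treat one piece $\cT$.

Let $H$ be the stabilizer along $\cS$. A point of $\cT$ is a normal line. It determines its stabilizer $H'\subseteq H$ and the character $\chi$ by which $H'$ acts on it. The choices of $(H',\chi)$ form an inertial cover of $\cS$, and $\cT$ maps to a connected component $\cS_1$ of this cover. Over $\cS_1$, take the $\chi$-eigenbundle of $H'$ in $N$, and intersect it with the hyperplanes given by the strict transforms containing $\cT$. Call the resulting bundle $N'$. Then $\cT$ is open in $\PP(N')$.

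The inertia of $\cT$ is the pullback of the tautological subgroup $H'$ over $\cS_1$, and $\pi_1(\cT)\to\pi_1(\cS_1)$ is surjective. So every inertial cover of $\cT$ is pulled back from a cover $\cS_2\to\cS_1$ that is inertial over $\cS$. It is therefore open in a projective bundle over $\cS_2$, and it satisfies (K) by Lemma \ref{lem:K}(b).

Now consider the $m$th root stack along $E^i$. A stratum $\cS\subseteq E^i$ is replaced by the gerbe of $m$th roots of $\cO(E^i)|_{\cS}$. If $H$ acts on this line by $\chi$, the new stabilizer is
$$\{(h,z)\in H\times G_m\mid\chi(h)=z^m\}.$$
Its monodromy is determined by that of $H$. So the new inertial covers are root gerbes over inertial covers of $\cS$, and Lemma \ref{lem:K}(b) applies again.

(b) At a point of $\cD$, consider the subgroup of the stabilizer acting trivially on the tangent space of $\cD$. Since $\cX$ is an orbifold, this subgroup acts faithfully on the normal line $L$. These subgroups form a central subgroup $\mu_m$ of the inertia of $\cD$. Let $\cD'$ be the rigidification along $\mu_m$. It is an orbifold, $L^m$ descends to it, and $\cD$ is the gerbe of $m$th roots of the descended bundle. Inertial covers of strata of $\cD'$ pull back to inertial covers of strata of $\cX$. So they satisfy (K) by Lemma \ref{lem:K}(d).
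\end{proof}

We use destackification in the following form.

\begin{prop}[{\cite[Theorem 1.2]{Bergh17}}]\label{prop:bergh}
After finitely many modifications, any pair becomes a pair $(\cX',E')$ with the following properties. The coarse space $Y$ of $\cX'$ is smooth, the coarse spaces of the divisors in $E'$ are smooth and meet transversally, and $\cX'$ is an iterated root stack of $Y$ along them.
\end{prop}

\begin{proof}
For abelian stabilizers, this is the cited theorem. Each center in Bergh's algorithm is an intersection of divisors or the locus where a conormal invariant is maximal. A conormal invariant depends only on the stabilizer, its action on the tangent space, and the divisors through the point. So these centers are unions of strata.

The reduction to abelian stabilizers is known (\cite{RY00}, \cite{BR19}); we recall it to identify the centers. For a point $x$, let $H^0_x$ be the subgroup of its stabilizer acting trivially on the fibers of all the $\cO(E^i)$. These are the stabilizers on the associated torus bundle. So the locus where $|H^0_x|$ is maximal is smooth and closed, and is locally the fixed locus of $H^0_x$. It is a union of strata and is transverse to $E$.

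If the maximum is greater than $1$, blow up this locus. At a point of the exceptional divisor over $x$, the new group $H^0$ fixes a nonzero normal vector, so it is a proper subgroup of $H^0_x$. Thus the maximum decreases. When it reaches $1$, every stabilizer embeds in a torus.
\end{proof}

\begin{thm}\label{thm:orbifold}
If $(\cX,E)$ is admissible and $\dim\cX\le p+2$, then $\cX$ satisfies \textup{(T)}.
\end{thm}

\begin{proof}
We use induction on the dimension, the case of dimension zero being clear. Let $(\cX',E')$ and $Y$ be as in Proposition \ref{prop:bergh}. The pair $(\cX',E')$ is admissible by Lemma \ref{lem:admissible}(a). By Lemma \ref{lem:K}(c) and (d), $Y$ and all intersections of its boundary divisors satisfy (K). By Proposition \ref{prop:variety}, they satisfy (T).

We claim that every iterated root stack of one of these varieties, along the boundary divisors that meet it transversally, satisfies (T). Take the roots one at a time. At each step, the divisor is itself such a root stack, of smaller dimension. So the claim follows by induction from Lemma \ref{lem:roots}(b). In particular, $\cX'$ satisfies (T).

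Now undo the modifications. Property (T) descends along a blow-up by Lemma \ref{lem:retract}. For a root stack, each component of the divisor is a root gerbe over an admissible orbifold of smaller dimension, by Lemma \ref{lem:admissible}(b). The divisor satisfies (T) by induction and Lemma \ref{lem:roots}(a). So (T) descends by Lemma \ref{lem:roots}(b).
\end{proof}

\section{Classifying spaces}\label{sec:main}

\begin{thm}\label{thm:main}
Let $G$ be a finite group with Sylow $p$-subgroup $P$, and suppose that $e(P)\le p+2$. Then $BG$ satisfies \textup{(T)}. In particular, its $p$-completed cobordism is concentrated in even degrees, and $cl$ is an isomorphism at $p$.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:chow} and \ref{lem:retract}, it suffices to prove (T) for $BP$. Choose a faithful representation $V_1\oplus\cdots\oplus V_c$ that realizes $e(P)$. Let $T=G_m^c$ act by scalars on the summands, and put
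$$\tilde P=P\cdot T\subseteq\prod GL(V_i),\qquad\bar P=\tilde P/T.$$
The finite group $\bar P$ acts faithfully on $X=\prod\PP(V_i)$. So $\cX=[X/\bar P]$ is an orbifold of dimension $e(P)$.

We check that $(\cX,\emptyset)$ is admissible. For $H\subseteq\bar P$, each component of $X^H$ has the form $\prod\PP(W_i)$ with $W_i\subseteq V_i$. A connected inertial cover of a stratum with stabilizer $H$ is open in $[\prod\PP(W_i)/N]$, for some subgroup $N$ of the normalizer of $H$ that preserves the $W_i$. This stack is in turn open in $[\bigoplus W_i/\tilde N]$, where $\tilde N\subseteq\tilde P$ is the preimage of $N$. It satisfies (K) by Lemma \ref{lem:K}(a) and (b). Thus $\cX$ satisfies (T), by Theorem \ref{thm:orbifold}.

We have
$$\cX=\Bigl[\,\prod(V_i-0)\Big/\tilde P\,\Bigr].$$
So $\cX$ is obtained from $B\tilde P$ by $c$ steps, each of which takes the complement of the zero section in a vector bundle. By Lemma \ref{lem:sphere}, $B\tilde P$ satisfies (T).

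Finally, $P$ is normal in $\tilde P$, and $\tilde P/P=T/(T\cap P)$ is a torus. Let $\chi_1,\ldots,\chi_c$ be a basis of its characters, and let $P_j\subseteq\tilde P$ be the common kernel of $\chi_1,\ldots,\chi_j$. Then $P_0=\tilde P$ and $P_c=P$. The identity component of $T\cap P_j$ is a central torus in $P_j$ that surjects onto $P_j/P$. So $\chi_{j+1}$ is nontrivial on a central subgroup $G_m\subseteq P_j$. Applying Lemma \ref{lem:roots}(c) $c$ times proves (T) for $BP$.
\end{proof}

\begin{cor}\label{cor:gl7}
For every finite subgroup $G$ of $GL(7,\C)$, the ring $MU^*BG$ is concentrated in even degrees, $cl$ is an isomorphism, and $CH^*BG$ is a finitely generated ring.
\end{cor}

\begin{proof}
Decompose $\C^7$ into irreducible representations of a Sylow $p$-subgroup $P$. Their dimensions are powers of $p$. This gives $e(P)\le4$ for $p=2,3,5$, it gives $e(P)\le6$ for $p=7$, and it gives $e(P)=0$ for $p>7$. So Theorem \ref{thm:main} applies at every prime. The reduced cobordism of $BG$ is the product of its $p$-completions, which proves the first two claims. By Lemma \ref{lem:chow}, $CH^iBG$ is finite for $i>0$. The ring $CH^*BG$ is generated in bounded degree \cite[Theorem 14.1]{Totaro99}, so it is finitely generated.
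\end{proof}

\begin{rem}\label{rem:limit}
The bound on $e(P)$ is used only in Proposition \ref{prop:variety}. In dimension $p+3$, two more differentials become possible, namely $H^4\to H^{2p+3}$ and $H^5\to H^{2p+4}$. The first would prevent us from deducing even cobordism from the vanishing of $K^1$. For the second we have no substitute for \eqref{eq:bound} and \eqref{eq:weight-two}, which rest on the Merkurjev--Suslin theorem.
\end{rem}

\section{Dependence on the base field}\label{sec:example}

Let $Q_8\subset SL(2,\C)$ be the quaternion group, and identify $Q_8/\{\pm1\}$ with the additive group of $\F_4=\F_2(\omega)$. Embed $A=\F_4^2$ in $\F_4^4$ by the four linear forms
$$\ell_1(u,v)=u,\quad\ell_2(u,v)=v,\quad\ell_3(u,v)=u+v,\quad\ell_4(u,v)=u+\omega v.$$
Let $\Gamma\subset Q_8^4$ be the preimage of $A$. It is a central extension of $A$ by $\{\pm1\}^4$, of order $256$.

\begin{thm}\label{thm:example}
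\begin{enumerate}[a)]
\item $MU^*B\Gamma$ is concentrated in even degrees, and $cl$ is an isomorphism for $\Gamma$.
\item For some finitely generated field $F$ over $\C$, the graded groups $CH^*B\Gamma_F$ and $MU^*B\Gamma\otimes_{MU^*}\Z$ are not isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
The four two-dimensional representations give $e(\Gamma)\le4$. Since $\Gamma$ is a $2$-group, (a) follows from Theorem \ref{thm:main}.

For (b), let $V$ be a faithful representation. By Bogomolov's formula \cite{Bogomolov88}, the unramified Brauer group of $\C(V)^\Gamma$ consists of the classes in $H^2(\Gamma,\C^*)$ that vanish on all abelian subgroups.

Every abelian subgroup of $\Gamma$ has cyclic image in $A$. To see this, suppose that two commuting elements span an $\F_2$-plane in $A$. Commuting elements of $Q_8$ have images in $\F_4$ that are linearly dependent over $\F_2$. So the plane contains a nonzero vector of each of the four subspaces $\ker\ell_i$. These subspaces meet pairwise in zero, and the plane has only three nonzero vectors, which is a contradiction.

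It follows that every class inflated from $H^2(A,\C^*)\cong(\Z/2)^6$ is unramified. The kernel of inflation is a quotient of the character group of $\{\pm1\}^4$, so it has order at most $16$. Thus the unramified Brauer group is nonzero.

Totaro showed that when the unramified cohomology of $\C(V)^\Gamma$ is nontrivial, the map $CH^iB\Gamma\to CH^iB\Gamma_F$ fails to be surjective for some $i>0$ and some finitely generated field $F$ over $\C$ \cite[Corollary 3.1]{Totaro16}. This map is injective by specialization, and its source is finite by Lemma \ref{lem:chow}. So $CH^iB\Gamma_F$ has more elements than $CH^iB\Gamma$. By (a), the latter is the degree $2i$ part of $MU^*B\Gamma\otimes_{MU^*}\Z$.
\end{proof}

\end{document}
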